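\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Y}{\mathsf{Y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On Fisher-Hartwig asymptotics at weak non-Hermiticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large $N$ asymptotics of $\E\prod_j|\det(X-z_j)|^{\gamma_j}$, constant included, for arbitrary exponents $\gamma_j>0$ and an almost Hermitian random matrix $X=H+\sigma Z/N$. Here $H$ belongs to a one-cut regular unitary ensemble, $Z$ is a complex Ginibre matrix, and the points $z_j$ lie within $\mathcal O(1/N)$ of distinct points in the bulk of the spectrum of $H$. This covers the elliptic Ginibre ensemble at weak non-Hermiticity. Each singularity contributes a universal Fredholm determinant, which continues in the matrix size the probability that the spectrum of a GUE matrix lies in an interval. The formula interpolates between the one-dimensional and the two-dimensional Fisher-Hartwig constants. As an application we prove convergence to Gaussian multiplicative chaos. To our knowledge, only even integer exponents had previously been treated in this regime.
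\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

The purpose of this article is to prove a Fisher-Hartwig formula for random matrices whose eigenvalues leave the real axis by a distance comparable to their spacing.

Let $H$ be an $N\times N$ Hermitian matrix with density proportional to $e^{-N\Tr V(H)}$, where $V$ is \emph{one-cut regular}. This means that $V$ is real analytic, that $V(x)/\log|x|\to\infty$ as $|x|\to\infty$, and that the equilibrium measure has density $\rho(x)=\psi(x)\sqrt{1-x^2}$ with $\psi>0$ on $[-1,1]$. It also means that, with
\[
U(z)=\int_{-1}^1\log|z-t|\,\rho(t)\,dt,
\]
the function $V-2U$ is strictly larger on $\R\setminus[-1,1]$ than its constant value on $[-1,1]$. We normalize this constant to be zero. Let $Z$ be independent of $H$, with i.i.d.\ standard complex Gaussian entries, and put
\[
X=H+\frac{\sigma}{N}Z .
\]
For $V(x)=2x^2+\mathrm{const}$, this is a multiple of an elliptic Ginibre matrix with parameter $\tau=(1+4\sigma^2/N)^{-1}$.

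Write $D_m$ for the parabolic cylinder function of order $m$. For $c>0$ and $a<b$ define
\[
(A(x),B(x))=\begin{cases}(D_c(x),\,D_{c-1}(x)),&x>b,\\(-D_c(-x),\,D_{c-1}(-x)),&x<a,\end{cases}
\qquad
\mathcal K_c(x,x')=\frac{A(x)B(x')-B(x)A(x')}{\sqrt{2\pi}\,\Gamma(c)\,(x-x')},
\]
and let $\cF_c(a,b)=\det(1-\mathcal K_c)_{L^2(\R\setminus[a,b])}$, understood as a Fredholm series. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\gamma_1,\dots,\gamma_k>0$, let $x_1,\dots,x_k\in(-1,1)$ be distinct, and let $y_1,\dots,y_k\in\R$ and $\sigma>0$. Put
\[
z_j=x_j+\frac{\ii y_j}{N},\qquad a_j=\sqrt2\Big(\frac{y_j}{\sigma}-\pi\rho(x_j)\sigma\Big),\qquad b_j=\sqrt2\Big(\frac{y_j}{\sigma}+\pi\rho(x_j)\sigma\Big).
\]
Then, as $N\to\infty$,
\begin{align*}
\E\prod_{j=1}^k|\det(X-z_j)|^{\gamma_j}&=(1+o(1))\prod_{i<j}|2(x_i-x_j)|^{-\frac{\gamma_i\gamma_j}{2}}\\
&\quad\times\prod_{j=1}^k e^{N\gamma_jU(x_j)}\Big(\frac{N}{2\sqrt2\,\sigma}\Big)^{\frac{\gamma_j^2}{4}}\frac{(2\pi)^{\frac{\gamma_j}{4}}}{G(1+\frac{\gamma_j}{2})}\,e^{\frac{\gamma_j}{8}(a_j^2+b_j^2)}\,\cF_{\gamma_j/2}(a_j,b_j),
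\end{align*}
where $G$ is the Barnes G-function. The error is uniform when $\sigma$ and the $y_j$ are bounded and the $x_j$ stay away from each other and from $\pm1$. In particular, $\sigma$ may tend to zero with $N$.
\end{theorem}

We next describe the background of the problem and some consequences of the theorem.

\subsection{Motivation -- Fisher-Hartwig singularities between one and two dimensions}
For Hermitian matrices, moments of characteristic polynomials are Hankel determinants with Fisher-Hartwig singularities. Their asymptotics were found by Krasovsky \cite{Kra} for the GUE, and by Berestycki, Webb and Wong \cite{BWW} and Charlier \cite{Cha} for general $V$. We will use the following case of \cite[Theorem 1.1]{Cha}. Let $f$ be real, smooth, compactly supported and analytic near $[-1,1]$, with Chebyshev expansion $f=\sum_{l\ge0}f_lT_l$ on $[-1,1]$. Then for $\gamma_j\ge0$, locally uniformly in distinct $x_j\in(-1,1)$,
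\begin{align}\label{eq:herm}
&\E\, e^{\Tr f(H)}\prod_j|\det(H-x_j)|^{\gamma_j}=(1+o(1))\,e^{N\int f\rho+\frac18\sum_l lf_l^2-\sum_j\frac{\gamma_j}2(f(x_j)-f_0)}\\
\notag&\qquad\times\prod_{i<j}|2(x_i-x_j)|^{-\frac{\gamma_i\gamma_j}{2}}\prod_je^{N\gamma_jU(x_j)}(\pi N\rho(x_j))^{\frac{\gamma_j^2}4}\frac{G(1+\frac{\gamma_j}2)^2}{G(1+\gamma_j)} .
\end{align}

In two dimensions the local constant is different. For the Ginibre ensemble with one singularity, Webb and Wong \cite{WW} showed that it equals $(2\pi)^{\gamma/4}/G(1+\frac\gamma2)$. Bourgade, Dubach, Hartung and Keles \cite{BDHK} treated several singularities with positive exponents for general random normal matrices. See also \cite{CL} for matrices with i.i.d.\ entries. These results concern spectra that fill a fixed planar domain.

The passage from one dimension to two takes place in the regime of weak non-Hermiticity of Fyodorov, Khoruzhenko and Sommers \cite{FKS}, where $1-\tau$ is of order $1/N$. There, Akemann and Vernizzi \cite{AV} computed averages of products of characteristic polynomials, which correspond to even integer exponents. Non-integer exponents are the ones needed for multiplicative chaos and for the replica method \cite{Kan}. Byun, Yang and Yoo \cite[Remark 2.4]{BYY} single out the asymptotics for a fixed exponent at weak non-Hermiticity as a problem for future work. Theorem \ref{th:main} solves this problem in the bulk, for all positive exponents and any number of points. It also shows that the answer is universal.

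\subsection{Interpretation and comments about Theorem \ref{th:main}}
When $c$ is an integer, $\mathcal K_c$ is the Hermite kernel up to conjugation by a sign. Thus $\cF_c(a,b)$ is the probability that all eigenvalues of a $c\times c$ GUE matrix, with weight $e^{-x^2/2}$, lie in $[a,b]$. A one-sided probability of this type appears at the edge of the Ginibre spectrum in the work of Dea\~no and Simm \cite{DS}.

If $\sigma\to\infty$ with $y_j$ fixed, then $\cF_{\gamma_j/2}(a_j,b_j)\to1$, and the Ginibre constant of \cite{WW} is what remains. If $\sigma\to0$ with $y_j=0$, the theorem reduces to \eqref{eq:herm}. This is the content of the following short interval asymptotics, which for integer $c$ is a case of Selberg's integral.

\begin{corollary}\label{co:short}
For every $c>0$, as $b-a\downarrow0$ with $a$ bounded,
\[
\cF_c(a,b)=(1+o(1))\frac{G(1+c)^3}{(2\pi)^{c/2}\,G(1+2c)}\,(b-a)^{c^2}e^{-\frac c4(a^2+b^2)} .
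\]
\end{corollary}

The perturbation changes $|\det(H-x)|$ by a random factor of order one at every point. These factors turn out to average out. Fix $\gamma>0$, $\sigma\ge0$ and $y\in\R$, and consider on $(-1,1)$ the measures
\[
\mu_N(dx)=\frac{|\det(X-x-\ii y/N)|^\gamma}{\E|\det(X-x-\ii y/N)|^\gamma}\,dx,\qquad
\mu_N^0(dx)=\frac{|\det(H-x)|^\gamma}{\E|\det(H-x)|^\gamma}\,dx .
\]
Let $\mathsf M$ be the multiplicative chaos measure $e^{\gamma\mathsf h(x)-\frac{\gamma^2}2\E\mathsf h(x)^2}dx$ of the centered Gaussian field $\mathsf h$ with covariance $-\frac12\log|2(x-x')|$; see \cite{Ber}. By \cite[Theorem 1.1]{BWW}, $\mu_N^0$ converges in law to $\mathsf M$ if $\gamma<\sqrt2$.

\begin{corollary}\label{co:gmc}
Let $0<\gamma<\sqrt2$. For every continuous $\varphi$ with compact support in $(-1,1)$, we have $\E|\mu_N(\varphi)-\mu_N^0(\varphi)|\to0$. In particular, $\mu_N$ converges in law to $\mathsf M$.
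\end{corollary}

The proof applies to every $\gamma<2$ for which $\mu_N^0$ converges in law to $\mathsf M$. We do not treat negative or complex exponents, the endpoints $\pm1$, or $\sigma$ growing with $N$.

\subsection{Outline of the article}
The proof separates the existence of the asymptotics from their evaluation. In Section \ref{sec:biased} we study the law of $H$ biased by the Hermitian characteristic polynomials. In Section \ref{sec:average} we average over $Z$ and show that each singularity contributes a universal factor. It is then enough to compute this factor in one example. In Section \ref{sec:exact} we do so for the elliptic Ginibre ensemble, through an identity valid at finite $N$. Section \ref{sec:proof} completes the proofs of Theorem \ref{th:main} and its corollaries. The technical lemmas are proved in two appendices.

\section{The biased Hermitian ensemble and orthogonal polynomials}\label{sec:biased}

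In this section and the next, we fix $\gamma_j>0$ and a bounded continuous $f:\R\to\R$. We let $x_j$, $y_j$ and $\sigma\ge0$ depend on $N$ and converge, the limits of the $x_j$ being distinct points of $(-1,1)$. Statements proved for all such sequences hold locally uniformly in the parameters. We write $\rho_j=\lim\rho(x_j)$. Throughout, $N$ is large and $C$ denotes constants independent of $N$.

Let $\E^*$ be the expectation in which the law of $H$ is biased by $e^{\Tr f(H)}\prod_j|\det(H-x_j)|^{\gamma_j}$, the law of $Z$ being unchanged. Under $\E^*$, the eigenvalues $\lambda_i$ of $H$ form the orthogonal polynomial ensemble with weight
\[
w(x)=e^{-NV(x)+f(x)}\prod_j|x-x_j|^{\gamma_j}.
\]
We put $t_{ij}=N(\lambda_i-x_j)$ and $\mathbf t_j=(t_{ij})_{i\le N}$.

\begin{definition}
For $\gamma,\varrho>0$, let $\cB_{\gamma,\varrho}$ be the space of entire functions with $F(t)=\mathcal O(e^{\varrho|\Im t|})$ and $\|F\|^2=\int_\R|F(t)|^2|t|^\gamma dt<\infty$. Let $\Xi_\gamma$ be the determinantal process on $\R$ with kernel $|st|^{\gamma/2}\mathcal L(s,t)$, where $\mathcal L$ is the reproducing kernel of $\cB_{\gamma,1}$.
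\end{definition}

This is the Bessel-type process of \cite{KV}, but we will not need its explicit kernel.

\begin{lemma}\label{le:local}
Under $\E^*$, the point processes $\mathbf t_1,\dots,\mathbf t_k$ converge jointly in law to independent processes distributed as $(\pi\rho_j)^{-1}\Xi_{\gamma_j}$.
\end{lemma}

For one singularity and $f=0$ this is due to Kuijlaars and Vanlessen \cite{KV}. We also need integrability. For a family $\mathbf t=(t_i)$ of non-zero real numbers and a constant $c_0>0$, define
\[
\Pi(s)=\prod_i\Big(1+\frac{s^2}{t_i^2}\Big),\qquad\Theta=\sum_{l=1}^\infty e^{-c_0l^2}\,\Pi(l).
\]
We write $\Pi_j$ and $\Theta_j$ when $\mathbf t=\mathbf t_j$.

\begin{lemma}\label{le:moments}
If $c_0>0$ and $0\le\beta_j<\frac{1+\gamma_j}2$ for all $j$, then $\E^*\prod_j\Theta_j^{\beta_j}\le C$. Moreover, for $L\ge1$,
\[
\E^*\sum_{i:\,|t_{ij}|>L}t_{ij}^{-2}\le C\Big(\frac1L+\frac1N\Big).
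\]
\end{lemma}

Both lemmas are proved in Appendix \ref{app:biased}.

\section{Averaging over the Ginibre perturbation}\label{sec:average}

For a finite family $\mathbf t$, put $d_i=\sigma/(t_i-\ii y)$ and
\[
\cR(\mathbf t;\sigma,y)=\frac{|\det(\operatorname{diag}(t_i-\ii y)+\sigma Z)|}{\prod_i|t_i|}=\Pi(y)^{1/2}|\Delta(d)|,\qquad
\Delta(d)=\sum_{S}\Big(\prod_{i\in S}d_i\Big)\det Z_S,
\]
where $Z_S$ runs through the principal submatrices of $Z$. The minors $\det Z_S$ are orthogonal, with squared norms $|S|!$. Hence, writing $\E_Z$ for the average over $Z$,
\begin{equation}\label{eq:L2}
\E_Z|\Delta(d)|^2=\int_0^\infty e^{-s}\prod_i(1+s|d_i|^2)\,ds .
\end{equation}
The right side is finite for all $d\in\ell^2$. The definition of $\cR$ therefore extends to infinite families with $\sum t_i^{-2}<\infty$, as the limit in $L^2$ of its truncations. By Lemmas \ref{le:local} and \ref{le:moments} and Fatou's lemma, $\Xi_\gamma$ is almost surely such a family. Taking $Z$ independent of $\Xi_\gamma$, we define
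\[
\Phi_\gamma(u,v)=\E\,\cR(\Xi_\gamma;u,v)^\gamma,\qquad u\ge0,\ v\in\R .
\]
Clearly $\Phi_\gamma(0,0)=1$.

\begin{proposition}\label{pr:transfer}
Let $R_j=|\det(X-z_j)|/|\det(H-x_j)|$. There is $\epsilon>0$ such that $\E^*\prod_jR_j^{(1+\epsilon)\gamma_j}\le C$, and
\[
\frac{\E\,e^{\Tr f(H)}\prod_j|\det(X-z_j)|^{\gamma_j}}{\E\,e^{\Tr f(H)}\prod_j|\det(H-x_j)|^{\gamma_j}}=\E^*\prod_jR_j^{\gamma_j}\longrightarrow\prod_j\Phi_{\gamma_j}\big(\pi\rho_j\lim\sigma,\ \pi\rho_j\lim y_j\big).
\]
The functions $\Phi_\gamma$ are continuous and at least $1$.
\end{proposition}

\begin{proof}
The law of $Z$ is invariant under unitary conjugation. Diagonalizing $H$, we may thus take $R_j=\cR(\mathbf t_j;\sigma,y_j)$, with the same $Z$ for all $j$.

We first prove the moment bound. The minor $\det Z_S$ is a homogeneous holomorphic polynomial, so it lies in the Wiener chaos of order $|S|$. Nelson's hypercontractive inequality \cite{Nel} gives $\|\Delta(d)\|_p\le\|\Delta(\sqrt{p-1}\,d)\|_2$ for $p\ge2$. Together with \eqref{eq:L2}, this yields
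\begin{equation}\label{eq:Lp}
(\E_Z\cR^p)^{2/p}\le\int_0^\infty e^{-s}\,\Pi\big(\sqrt{y^2+p\sigma^2s}\big)\,ds\le C\Theta .
\end{equation}
In the last step we rounded the argument of $\Pi$ up to an integer. The constants $C$ and $c_0$ depend only on $p$ and on upper bounds for $\sigma$ and $|y|$. Choose $\epsilon$ such that $\gamma_j'=(1+\epsilon)\gamma_j<1+\gamma_j$ for all $j$, and let $p=\max(2,\sum_j\gamma_j')$. By H\"older's inequality,
\[
\E_Z\prod_jR_j^{\gamma_j'}\le C\prod_j\Theta_j^{\gamma_j'/2},
\]
and the bound follows from Lemma \ref{le:moments}.

It remains to prove convergence in law. Define $R_j^L$, $\Pi_j^L$ and $\Delta_j^L$ using only the indices $i$ with $|t_{ij}|\le L$. Let $\Sigma_j^L$ be the sum of $t_{ij}^{-2}$ over the remaining indices. Then $1\le\Pi_j(y_j)/\Pi_j^L(y_j)\le e^{y_j^2\Sigma_j^L}$. Also, by orthogonality and \eqref{eq:L2},
\[
\E_Z|\Delta_j-\Delta_j^L|^2\le\sigma^2\Sigma_j^L\int_0^\infty se^{-s}\,\Pi_j(\sigma\sqrt s)\,ds\le C\,\Sigma_j^L\,\Theta_j ,
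\]
after decreasing $c_0$ if necessary. By Lemma \ref{le:moments}, $R_j-R_j^L$ therefore tends to zero in probability when first $N\to\infty$ and then $L\to\infty$.

For fixed $L$ and large $N$, the variables $R_j^L$ involve disjoint blocks of $Z$, so they are independent given $H$. By Lemma \ref{le:local} they converge jointly to independent limits. Letting $L\to\infty$ and using $\cR(\lambda\mathbf t;\lambda\sigma,\lambda y)=\cR(\mathbf t;\sigma,y)$ for $\lambda>0$, we see that the $R_j$ converge jointly to independent variables distributed as $\cR(\Xi_{\gamma_j};\pi\rho_j\lim\sigma,\pi\rho_j\lim y_j)$. The moment bound gives convergence of the expectations.

Since this holds along all convergent sequences of parameters, $\Phi_\gamma$ is continuous. Finally, $\zeta\mapsto\E_Z|\Delta(\zeta d)|^\gamma$ is radial and subharmonic on $\C$, and equals $1$ at the origin. Hence $\E_Z\cR^\gamma\ge1$.
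\end{proof}

The next lemma will allow us to compute $\Phi_\gamma(u,v)$ for small $v$ only.

\begin{lemma}\label{le:analytic}
For $u>0$, the function $v\mapsto\Phi_\gamma(u,v)$ is real analytic on $\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Take $k=1$, fix $\sigma>0$ and $y_0\ne0$, and put $\alpha_i(y)=\sqrt{t_{i1}^2+y^2}$. Multiplying the rows of $Z$ by phases, we can replace $t_{i1}-\ii y$ by $\alpha_i(y)$ in the definition of $R(y)=\cR(\mathbf t_1;\sigma,y)$. Translating the Gaussian variables $Z_{ii}$ then gives, for real $y$,
\[
\E^*R(y)^\gamma=\E^*\big[R(y_0)^\gamma\mathcal E(y)\big],\qquad
\mathcal E(y)=\exp\sum_i\big(2\delta_i\Re Z_{ii}-\delta_i^2\big),\qquad
\delta_i=\frac{\alpha_i(y)-\alpha_i(y_0)}\sigma .
\]
Let $r=\min(|y_0|/4,\sigma/5)$. Then $\mathcal E(y)$ is holomorphic in the disk $|y-y_0|<r$, where
\[
\sum_i|\delta_i|^2\le\frac{9r^2}{\sigma^2}\sum_i\frac{y_0^2}{t_{i1}^2+y_0^2}\le\frac9{25}\log\Pi_1(y_0).
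\]
We have $\E_Z|\mathcal E(y)|^2=\exp(2\sum_i|\delta_i|^2)$. The Cauchy-Schwarz inequality and \eqref{eq:Lp} thus give
\[
\E_Z\big[R(y_0)^\gamma|\mathcal E(y)|\big]\le C\,\Theta_1^{\frac\gamma2+\frac9{25}} .
\]
By Lemma \ref{le:moments}, the functions $\E^*R(y)^\gamma$ extend holomorphically to the disk, with a bound independent of $N$. Montel's theorem and Proposition \ref{pr:transfer} finish the proof.
\end{proof}

\section{The elliptic Ginibre ensemble and a Fredholm determinant identity}\label{sec:exact}

In this section $V(x)=2x^2+\mathrm{const}$ and $c>0$. For $0<\tau<1$ and $\theta\in\R$, put
\[
q=\sqrt{1-\tau^2},\qquad\eta=\sqrt\tau\,\theta,\qquad
g(z)=e^{-\frac\tau2z^2-(1+\tau)\eta z},\qquad h(z)=e^{\frac\tau2z^2+q\eta z}.
\]
Let $g_j$ and $h_j$ be the Taylor coefficients of $g$ and $h$, and define the moment determinant
\[
M_N(c)=\det\Big(\frac1\pi\int_\C z^j\bar z^l|z|^{2c}g(z)g(\bar z)e^{-|z|^2}d^2z\Big)_{j,l=0}^{N-1}.
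\]
If $\tau=(1+4\sigma^2/N)^{-1}$ and $\kappa=\sigma\sqrt{1+\tau}/N$, the eigenvalues of $X/\kappa$ have density proportional to $\prod_{i<j}|w_i-w_j|^2\prod_je^{-|w_j|^2+\tau\Re w_j^2}$; see \cite[Section 2.3]{BF}. The substitution $w=-\ii(z+\eta)$ and Andr\'eief's identity give
\begin{equation}\label{eq:heine}
\E|\det(X+\ii\kappa\eta)|^{2c}=\kappa^{2cN}\,\frac{M_N(c)}{M_N(0)} .
\end{equation}

We will express $M_N(c)$ through the Hermite functions $\He_m(\zeta)=e^{\zeta^2/4}D_m(\zeta)$. They are entire in $(m,\zeta)$ and satisfy \cite[Chapter 12]{DLMF}
\begin{equation}\label{eq:He}
\zeta\,\He_m=\He_{m+1}+m\,\He_{m-1},\qquad
\He_m(\zeta)=\frac1{\Gamma(-m)}\int_0^\infty s^{-m-1}e^{-\frac{s^2}2-\zeta s}ds\quad(m<0).
\end{equation}
For $n>0$, let $\chi_n$ be a random variable with density proportional to $t^ne^{-t^2/2}$ on $(0,\infty)$, and put
\[
\varpi_n=\frac1{\Gamma(n+1)}\Big(\int_0^\infty t^ne^{-\frac{t^2}2}\frac{dt}{\sqrt{2\pi}}\Big)^2=\frac{\Gamma(\frac{n+1}2)}{4\sqrt\pi\,\Gamma(\frac n2+1)} .
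\]

\begin{definition}\label{def:Y}
For integers $i\ge0$ and $r\ge N$, we always write $m=c-1-i$ and $n=c+r$. Let $\Lambda_i=|\Gamma(c-i)|^{-1/2}$. Let $J$ be the diagonal matrix whose entry $J_i$ is the sign of $\Gamma(c-i)$. At poles we put $\Lambda_i=0$ and $J_i=1$. Define
\begin{align*}
B_{ir}&=\sum_\pm(\pm1)^{i+r+1}\,\E\Big[e^{\pm\theta q\chi_n}\,\He_m\big(q\chi_n\mp(1+\tau)\theta\big)\Big],\\
\Y_{ir}&=\Lambda_i\,\tau^{\frac{i+r+1}2}\big(q\,e^{-(1+\tau)\theta^2}\varpi_n\big)^{1/2}B_{ir}.
\end{align*}
\end{definition}

We keep $\theta$ fixed and regard all these quantities as functions of $\varepsilon=\sqrt\tau$. Note that $g_j$ and $h_j$ are $\mathcal O(\varepsilon^j)$.

\begin{lemma}\label{le:Y}
The matrix $\Y$ is a holomorphic function of $\varepsilon$ in the unit disk, with values in the Hilbert-Schmidt operators. For small $\varepsilon$,
\begin{equation}\label{eq:series}
\Y_{ir}=\Lambda_i\big(q\,e^{-(1+\tau)\eta^2}\Gamma(n+1)\big)^{1/2}\alpha_{ir},\qquad
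\alpha_{ir}=\sum_{j=0}^\infty m(m-1)\cdots(m-j+1)\,q^{m-j}g_j\,h_{i+r+1+j}.
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app:exact}. The next identity is of Borodin-Okounkov type \cite{BO}. For integer $c$ it is a form of the determinantal formula of \cite{AV}. We pass to general $c$ by polynomial interpolation, a device familiar from the theory of $z$-measures \cite{BOl}.

\begin{proposition}\label{pr:exact}
For $c>0$, $0<\tau<1$, $\theta\in\R$ and $\nu=N+c$,
\[
M_N(c)=e^{\nu(1+\tau)\eta^2}\,q^{-\nu^2}\,\frac{G(\nu+1)}{G(c+1)}\,\det(1-\Y\Y^{\mathsf T}J).
\]
Moreover, $M_N(0)=e^{N(1+\tau)\eta^2}q^{-N^2}G(N+1)$.
\end{proposition}

\begin{proof}
Define functions $\phi_n$ by
\[
\sqrt q\,e^{-\frac12(1+\tau)\eta^2}g(z)\,e^{qzw}\,h(w)=\sum_{n\ge0}\phi_n(z)\frac{w^n}{\sqrt{n!}} .
\]
Gaussian integration in $z$ shows that the $\phi_n$ are orthonormal with respect to $\pi^{-1}e^{-|z|^2}d^2z$. Gaussian integration in $w$ shows that $\sum_n\phi_n(z)\phi_n(z')=e^{zz'}$. The function $\phi_n/g$ is a real polynomial of degree $n$, with leading coefficient $q^{n+1/2}e^{-(1+\tau)\eta^2/2}/\sqrt{n!}$. This gives the formula for $M_N(0)$.

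Suppose now that $c$ is a positive integer. Let $\mathcal M$ be the Gram matrix of $(z^jg)_{0\le j<\nu}$, so that $\det\mathcal M=M_\nu(0)$. Its principal minor with indices $c,\dots,\nu-1$ is $M_N(c)$. By Jacobi's identity,
\[
M_N(c)=M_\nu(0)\,\det\big((\mathcal M^{-1})_{jl}\big)_{j,l<c}.
\]
The entries of $\mathcal M^{-1}$ are the Taylor coefficients of $\sum_{n<\nu}\phi_n(z)\phi_n(z')/(g(z)g(z'))$. Multiplication by $g$ acts on Taylor coefficients by a unitriangular matrix. The last determinant therefore equals the $c\times c$ determinant of the Taylor coefficients of
\[
e^{zz'}-\sum_{n\ge\nu}\phi_n(z)\phi_n(z').
\]
By \eqref{eq:series}, for $i<c$ the coefficient of $z^m$ in $\phi_n$ is $\Y_{ir}/\sqrt{m!}$, while $\Y_{ir}=0$ for $i\ge c$. Since $\prod_{m<c}m!=G(c+1)$, the proposition follows for integer $c$.

For general $c$, divide the claim by $G(\nu+1)/G(c+1)=\prod_{j<N}\Gamma(j+c+1)$. Expanding $g$ in its Taylor series, we see that the claim becomes
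\begin{equation}\label{eq:poly}
\det\Big(\sum_{p\ge\max(j,l)}\frac{\Gamma(p+c+1)}{\Gamma(j+c+1)}\,g_{p-j}\,g_{p-l}\Big)_{j,l=0}^{N-1}=e^{\nu(1+\tau)\eta^2}q^{-\nu^2}\det(1-\Y\Y^{\mathsf T}J).
\end{equation}
Both sides are holomorphic for $|\varepsilon|<1$: the left side by the integral defining $M_N(c)$, and the right side by Lemma \ref{le:Y}. The Taylor coefficients in $\varepsilon$ of the left side are polynomials in $c$. So are those of the prefactor on the right.

Expand the Fredholm determinant as the alternating sum of the principal minors of $\Y\Y^{\mathsf T}J$. By \eqref{eq:series}, these are also the principal minors of the matrix with entries
\[
q\,e^{-(1+\tau)\eta^2}\sum_{r\ge N}\frac{\Gamma(c+r+1)}{\Gamma(c-i')}\,\alpha_{ir}\,\alpha_{i'r}.
\]
The ratio of Gamma functions is a polynomial in $c$, and so are the Taylor coefficients of $\alpha_{ir}$. Since $\alpha_{ir}=\mathcal O(\varepsilon^{i+r+1})$, only finitely many minors and values of $r$ contribute to a given order in $\varepsilon$. Thus the Taylor coefficients of both sides of \eqref{eq:poly} are polynomials in $c$. They agree at the positive integers, and hence for all $c>0$.
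\end{proof}

\begin{lemma}\label{le:limit}
Fix $\sigma>0$ and $\theta\in\R$, and suppose that $a=-2\sqrt2\sigma-2\theta$ and $b=2\sqrt2\sigma-2\theta$ satisfy $a<0<b$. If $\tau=(1+4\sigma^2/N)^{-1}$, then $\det(1-\Y\Y^{\mathsf T}J)\to\cF_c(a,b)$ as $N\to\infty$.
\end{lemma}

This is also proved in Appendix \ref{app:exact}.

\section{Proof of Theorem \ref{th:main}: identifying the universal factor}\label{sec:proof}

\begin{lemma}\label{le:Phi}
Let $\gamma=2c>0$, $u>0$ and $v\in\R$. Put $a=\sqrt2(\frac vu-u)$ and $b=\sqrt2(\frac vu+u)$. Then
\begin{equation}\label{eq:Phi}
\Phi_\gamma(u,v)=\frac{(2\pi)^{c/2}\,G(1+2c)}{G(1+c)^3}\,(b-a)^{-c^2}\,e^{\frac c4(a^2+b^2)}\,\cF_c(a,b).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $|v|<u^2$, that is, $a<0<b$. Take the Gaussian potential, for which $\pi\rho(0)=2$ and $e^{2U(0)}=1/(4e)$. Put $\sigma=u/2$ and $\theta=-v/(\sqrt2u)$, so that $a$ and $b$ are as in Lemma \ref{le:limit}. The point $-\ii\kappa\eta$ in \eqref{eq:heine} has the form $\ii y/N$ with $y\to v/2$. As $N\to\infty$,
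\[
\frac{\kappa^2}{q^2}=\frac1{4N}\Big(1+\frac{4\sigma^2}N\Big),\qquad q\sqrt N\to\frac{b-a}2,\qquad4\sigma^2+(1+\tau)\eta^2\to\frac{a^2+b^2}4 .
\]
The asymptotics of the Barnes function \cite[Section 5.17]{DLMF} give
\[
\frac{G(N+c+1)}{G(N+1)}=(1+o(1))\,(2\pi)^{c/2}N^{cN+c^2/2}e^{-cN}.
\]
Hence \eqref{eq:heine}, Proposition \ref{pr:exact} and Lemma \ref{le:limit} yield
\[
\E|\det(X-\ii y/N)|^{2c}=(4e)^{-cN}\Big(\frac{2N}{b-a}\Big)^{c^2}\frac{(2\pi)^{c/2}}{G(1+c)}\,e^{\frac c4(a^2+b^2)}\big(\cF_c(a,b)+o(1)\big).
\]
On the other hand, \eqref{eq:herm} gives
\[
\E|\det H|^{2c}=(1+o(1))\,(4e)^{-cN}(2N)^{c^2}\frac{G(1+c)^2}{G(1+2c)} .
\]
The ratio of these two expectations tends to $\Phi_\gamma(u,v)$ by Proposition \ref{pr:transfer}. This proves \eqref{eq:Phi} for $|v|<u^2$.

Varying $v$ translates the interval $[a,b]$. After a translation of the integration variables, $\cF_c(a+s,b+s)$ is the Fredholm determinant on $\R\setminus[a,b]$ of a kernel that is entire in $s$. The functions $D_m$ have Gaussian decay in horizontal half-strips extending to $+\infty$. So this kernel has Gaussian decay in both variables, locally uniformly in $s$. By Hadamard's inequality, the right side of \eqref{eq:Phi} is therefore entire in $v$. Lemma \ref{le:analytic} extends \eqref{eq:Phi} to all real $v$.
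\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} and Corollary \ref{co:short}]
Apply Proposition \ref{pr:transfer} and \eqref{eq:herm} with $f=0$. Then insert \eqref{eq:Phi} with $u=\pi\rho(x_j)\sigma$ and $v=\pi\rho(x_j)y_j$. Since $b_j-a_j=2\sqrt2\,\pi\rho(x_j)\sigma$, this is the formula of the theorem. The error is uniform as stated, because Proposition \ref{pr:transfer} allows $\lim\sigma=0$, and $\Phi_\gamma$ is continuous and at least $1$. Corollary \ref{co:short} follows from \eqref{eq:Phi} and the continuity of $\Phi_\gamma$ at $(0,0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:gmc}]
Let $\widetilde T_l$ be smooth, compactly supported and equal to $T_l$ near $[-1,1]$. Put $\xi_l^N=\Tr\widetilde T_l(H)-N\int T_l\rho$ for $l\ge1$. By \eqref{eq:herm}, the sequence $\xi^N$ converges in law to a sequence $\xi$ of independent centered Gaussians with variances $l/4$. We realize $\mathsf M$ as a function of $\xi$, through $\mathsf h=-\sum_l\frac2l\xi_lT_l$.

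Let $F\ge0$ be a bounded continuous function of finitely many coordinates. Let $\varphi\ge0$ and $\Psi\ge0$ be continuous and compactly supported in $(-1,1)$ and $(-1,1)^2$ respectively, with $\Psi$ vanishing near the diagonal. We claim that
\begin{equation}\label{eq:rooted}
\E F(\xi^N)\mu_N(\varphi)\to\E F(\xi)\mathsf M(\varphi),\qquad
\E F(\xi^N)\mu_N^{\otimes2}(\Psi)\to\E F(\xi)\mathsf M^{\otimes2}(\Psi).
\end{equation}
Indeed, apply Proposition \ref{pr:transfer} and \eqref{eq:herm} with $f$ a linear combination of the $\widetilde T_l$. The factors $\Phi_\gamma$ cancel against the normalization of $\mu_N$. We find that biasing by the density of $\mu_N$ at one point $x$, or at two distinct points $x,x'$, asymptotically shifts $\xi_l$ by $-\frac\gamma2T_l$ evaluated at each of these points. In the second case the total mass tends to $|2(x-x')|^{-\gamma^2/2}$. By the Cameron-Martin formula, $\mathsf M$ has exactly these properties. The convergence is locally uniform, so \eqref{eq:rooted} follows.

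The variables $\mu_N^0(\varphi)$ are uniformly integrable, since they converge in law to a limit with the same mean. The density of $\mu_N$ with respect to $\mu_N^0$ is $R^\gamma/\E^*R^\gamma\le R^\gamma$, with $R$ as in Proposition \ref{pr:transfer} for $k=1$. By the moment bound there,
\[
\E(\mu_N-L\mu_N^0)_+(\varphi)\le CL^{-\epsilon}\qquad\text{for all }L\ge1 .
\]
Hence $\mu_N(\varphi)$ is uniformly integrable as well.

Let $(\xi,\mu^0,\mu)$ be a subsequential limit in law of $(\xi^N,\mu_N^0,\mu_N)$. The last bound shows that $\mu$ is absolutely continuous with respect to $\mu^0$. The latter has the law of $\mathsf M$, so $\mu$ has no atoms. By \eqref{eq:rooted}, uniform integrability and Fatou's lemma,
\[
\E[\mu(\varphi)\mid\xi]=\mathsf M(\varphi),\qquad\E[\mu^{\otimes2}(\Psi)\mid\xi]\le\mathsf M^{\otimes2}(\Psi).
\]
Let $\Psi$ increase to $\varphi\otimes\varphi$ off the diagonal. As $\mu$ has no atoms, we obtain $\E[\mu(\varphi)^2\mid\xi]\le\mathsf M(\varphi)^2$. The conditional variance of $\mu(\varphi)$ thus vanishes, and $\mu=\mathsf M$. The case $\sigma=y=0$ gives $\mu^0=\mathsf M$. So $\mu_N(\varphi)-\mu_N^0(\varphi)$ tends to zero in probability, and by uniform integrability in $L^1$.
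\end{proof}

\appendix

\section{The biased ensemble -- Proofs for the results in Section \ref{sec:biased}}\label{app:biased}

Let $\mathcal P_N$ be the space of polynomials of degree less than $N$, with the norm of $L^2(w)$. Under $\E^*$, the eigenvalues are determinantal, with the kernel of the orthogonal projection onto $\sqrt w\,\mathcal P_N$. For a polynomial $p$ we write $\widehat p=p\,e^{-NV/2}$. Near a compact subset of $(-1,1)$, the function $2U-\Re V$ is harmonic off the real axis, vanishes on it, and has normal derivatives $2\pi\rho$. By reflection,
\begin{equation}\label{eq:U}
2U(x+\ii y)=\Re V(x+\ii y)+2\pi\rho(x)|y|+\mathcal O(y^2).
\end{equation}
We fix $\delta>0$, small compared with the distances between the points $x_j$, $\pm1$ and with the width of the domain of analyticity of $V$.

\begin{lemma}\label{le:BW}
Let $p\in\mathcal P_N$ with $\|p\|\le1$. For $z=x+\ii y$ with $|x-x_j|\le2\delta$ and $0<|y|\le\delta$,
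\begin{equation}\label{eq:BW1}
|\widehat p(z)|^2|z-x_j|^{\gamma_j}\le\frac C{|y|}\,e^{2\pi N\rho(x)|y|+CNy^2}.
\end{equation}
For real $t$ with $|t|\le\delta N$, and complex $s$ with $|s|\le L$,
\begin{equation}\label{eq:BW2}
\Big|\widehat p\Big(x_j+\frac{t+s}N\Big)\Big|^2\le C_L\,N^{1+\gamma_j}(1+|t|)^{-\gamma_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi(z)=z+\sqrt{z^2-1}$ map $\C\setminus[-1,1]$ onto the exterior of the unit disk. The function
\[
|p(z)|^2e^{-2NU(z)}\,\frac{|z^2-1|^{1/2}}{|\phi(z)|}\,\prod_j\Big|\frac{z-x_j}{\phi(z)}\Big|^{\gamma_j}
\]
is bounded and continuous on $\C$, and subharmonic off $[-1,1]$. At $t\in[-1,1]$ it is at most $C\sqrt{1-t^2}\,|p(t)|^2w(t)$. The harmonic measure of $\C\setminus[-1,1]$ seen from $z$ has density at most $C/(|y|\sqrt{1-t^2})$. So the function is at most $C/|y|$ at $z$, and \eqref{eq:U} gives \eqref{eq:BW1}. To obtain \eqref{eq:BW2}, apply the sub-mean value inequality to $\log|\widehat p|$ on a disk of radius $1/N$, and insert \eqref{eq:BW1}.
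\end{proof}

\begin{proof}[Proof of Lemma \ref{le:local}]
The use of spaces of entire functions in such problems goes back to Lubinsky \cite{Lub}. Write $\cB_j=\cB_{\gamma_j,\pi\rho_j}$ and
\[
(S_jp)(t)=\varkappa_j\,\widehat p\Big(x_j+\frac tN\Big),\qquad\varkappa_j^2=N^{-1-\gamma_j}e^{f(x_j)}\prod_{i\ne j}|x_i-x_j|^{\gamma_i}.
\]
Then $|p|^2w\,dx=(1+o(1))|S_jp|^2|t|^{\gamma_j}dt$ for bounded $t=N(x-x_j)$. If $\|p_N\|\le C$, Lemma \ref{le:BW} shows that $(S_jp_N)$ is a normal family. By the same lemma and Fatou's lemma, its limit points belong to $\cB_j$.

Let $\cB_j^0$ consist of the functions whose Fourier transform is smooth and compactly supported in $(-\pi\rho_j,\pi\rho_j)$. Any $F\in\cB_j$ is a limit of such functions, both in norm and pointwise. Indeed, one can take $F(\lambda t)F_0(\frac{1-\lambda}2t)$ with $\lambda\uparrow1$, where $F_0\in\cB_j^0$ and $F_0(0)=1$.

We show next that functions in $\cB_l^0$ can be approximated by weighted polynomials. Let $P$ be the monic polynomial of degree $N$ whose zeros are the $\frac{i-1/2}N$-quantiles of $\rho$, $1\le i\le N$. Integration by parts bounds $|\log|P(z)|-NU(z)|$ by the total variation of $\log|z-\cdot|$ on $[-1,1]$. This is $\mathcal O(\log N)$ if $|\Im z|\ge N^{-2}$. If $|\Im z|<N^{-2}$, we compare $z$ with $\Re z+\ii N^{-2}$ and use that $U$ is Lipschitz. We obtain
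\begin{equation}\label{eq:P}
|P|\le N^Ce^{NU}\ \text{ on }\C,\qquad|P|\ge N^{-C}e^{NU}\ \text{ at distance at least }\tfrac1{CN}\text{ from the zeros}.
\end{equation}

Let $F\in\cB_l^0$ have Fourier support in $[-\varrho,\varrho]$, where $\varrho<\pi\rho_l$. Let $Q$ be a rectangle around $x_l$, of small size essentially independent of $N$, whose vertical sides pass midway between consecutive zeros of $P$. Define $p\in\mathcal P_N$ by
\[
p(z)=\frac1{2\pi\ii}\oint_{\partial Q}\frac{P(\zeta)-P(z)}{P(\zeta)(\zeta-z)}\,e^{\frac N2V(\zeta)}F(N(\zeta-x_l))\,d\zeta .
\]
For real $x$, Cauchy's formula gives
\[
\widehat p(x)=\mathbf 1_Q(x)F(N(x-x_l))-\frac{\widehat P(x)}{2\pi\ii}\oint_{\partial Q}\frac{F(N(\zeta-x_l))}{\widehat P(\zeta)(\zeta-x)}\,d\zeta .
\]
Moving the vertical sides by $\mathcal O(N^{-2})$ does not change $p$, so we may assume $|\zeta-x|\ge N^{-2}$. If $Q$ is small enough, \eqref{eq:U} and \eqref{eq:P} give $|\widehat P(\zeta)|\ge N^{-C}e^{N\varrho|\Im\zeta|}$ on $\partial Q$. By the Paley-Wiener theorem, $|F(N(\zeta-x_l))|\le C_DN^{-D}e^{N\varrho|\Im\zeta|}$ on $\partial Q$, for every $D$. Hence, for every $D$ and all real $x$,
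\[
\big|\widehat p(x)-\mathbf 1_Q(x)F(N(x-x_l))\big|\le C_DN^{-D}e^{N(U(x)-V(x)/2)} .
\]
The integral of $e^{N(2U-V)}\prod_j|x-x_j|^{\gamma_j}$ over $\R$ is bounded. So $p_N=p/\varkappa_l$ has the following properties. First, $\|p_N\|\to\|F\|$. Second, $S_jp_N\to\delta_{jl}F$ locally uniformly on $\R$. Third, the mass of $|p_N|^2w$ outside $\{N|x-x_l|\le L\}$ tends to zero when $N\to\infty$ and then $L\to\infty$.

Now fix $j$ and $s\in\R$. Let $k_N\in\mathcal P_N$ represent the functional $p\mapsto(S_jp)(s)$. By \eqref{eq:BW2}, $\|k_N\|\le C$. Pass to a subsequence along which $S_lk_N\to F_l\in\cB_l$ for every $l$. With $F\in\cB_l^0$ and $p_N$ as above,
\[
\langle F,F_l\rangle=\lim\langle p_N,k_N\rangle=\lim(S_jp_N)(s)=\delta_{jl}F(s).
\]
By density, $F_l=0$ for $l\ne j$, and $F_j$ is the reproducing kernel of $\cB_j$ at $s$. The rescaled correlation kernel therefore converges, pointwise and locally boundedly, to the direct sum of the kernels of the processes $(\pi\rho_j)^{-1}\Xi_{\gamma_j}$. This proves the lemma.
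\end{proof}

\begin{proof}[Proof of Lemma \ref{le:moments}]
By \eqref{eq:BW2}, the intensity of $\mathbf t_j$ is bounded on $[-\delta N,\delta N]$. The points outside this interval contribute at most $N(\delta N)^{-2}$ to $\sum_it_{ij}^{-2}$. This gives the second claim.

For the first claim we may assume $\beta_j>0$. Since $\Theta_j\le C\max_le^{-c_0l^2/2}\Pi_j(l)$ and $\Pi_j$ is increasing, it is enough to prove that
\begin{equation}\label{eq:expl}
\E^*\prod_j\Pi_j(l)^{\beta_j}\le e^{Cl},\qquad l\ge1 .
\end{equation}
Put $\beta=\sum_j\beta_j$ and
\[
\varphi(x)=\prod_j\Big(1+\frac{l^2}{N^2(x-x_j)^2}\Big)^{\beta_j}-1 .
\]
For $I\subset\R$, let $\mathcal A_I$ be the positive operator on $\mathcal P_N$ with quadratic form $\int_I\varphi|p|^2w$. The left side of \eqref{eq:expl} equals $\det(1+\mathcal A_\R)$. For positive matrices we have $\det(1+\mathcal A+\mathcal A')\le\det(1+\mathcal A)\det(1+\mathcal A')$. We may therefore treat separately the intervals $I_{j,m}=x_j+[m,m+1]/N$, with integer $|m|\le\delta N-1$, and the remaining set. On the latter, $1+\varphi\le(1+Cl^2/N^2)^\beta\le e^{Cl/N}$, so it contributes at most $e^{Cl}$.

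Suppose that $\|p\|\le1$ and that $p$ vanishes to order $n$ at the midpoint of $I_{j,m}$. By \eqref{eq:BW2} and the Schwarz lemma, $|\widehat p|^2\le C4^{-n}N^{1+\gamma_j}(1+|m|)^{-\gamma_j}$ on $I_{j,m}$. By the min-max principle, the $(n+1)$-th largest eigenvalue of $\mathcal A_{I_{j,m}}$ is at most $C4^{-n}L_m$, where
\[
L_m=\int_m^{m+1}\varphi\Big(x_j+\frac tN\Big)\frac{|t|^{\gamma_j}\,dt}{(1+|m|)^{\gamma_j}}\le
\begin{cases}C\big(l/(1+|m|)\big)^{2\beta},&|m|\le l,\\ C\,l^2/m^2,&|m|>l.\end{cases}
\]
For $m\in\{-1,0\}$ we used $2\beta_j<1+\gamma_j$. Since $\log(1+x)\le C_\vartheta x^\vartheta$ for $0<\vartheta\le1$, we get $\log\det(1+\mathcal A_{I_{j,m}})\le C_\vartheta L_m^\vartheta$. Take $\vartheta=\min(1,\frac1{4\beta})$ for $|m|\le l$, and $\vartheta=1$ otherwise. The sum over $m$ is then $\mathcal O(l)$, which proves \eqref{eq:expl}.
\end{proof}

\section{The Fredholm determinant -- Proofs for the results in Section \ref{sec:exact}}\label{app:exact}

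We begin with three elementary estimates. First, for $t\ge0$,
\begin{equation}\label{eq:chi}
\E e^{t\chi_n}\le e^{t\sqrt{n+1}+t^2/2},\qquad\E e^{-t\chi_n}\le e^{-t\sqrt n+t^2/4}.
\end{equation}
To see this, bias the law of $\chi_n$ by $e^{t\chi_n}$, where $t\in\R$, and let $\bar\chi(t)$ be the mean. Under the biased law, integration by parts gives $\E\chi_n^2=n+1+t\bar\chi$ and $n\,\E\chi_n^{-1}=\bar\chi-t$. Jensen's inequality then yields $n\le\bar\chi^2-t\bar\chi\le n+1$. So $\bar\chi(t)\le\sqrt{n+1}+t$ and $\bar\chi(-t)\ge\sqrt n-t/2$ for $t\ge0$. Integrating in $t$ gives \eqref{eq:chi}.

Second, for $\alpha>0$ and $x\ge0$,
\begin{equation}\label{eq:inc}
\sum_{j\ge0}\frac{x^{\alpha+j}}{\Gamma(\alpha+j+1)}=e^x\,\mathsf P(\alpha,x),\qquad\mathsf P(\alpha,x)=\frac1{\Gamma(\alpha)}\int_0^xt^{\alpha-1}e^{-t}dt\le1 .
\end{equation}

Third, by \eqref{eq:He}, each fixed $\He_m$ grows at most polynomially in the half-plane $\Re\zeta\ge-2|\theta|$. We also note that $\Lambda_i^2\le\Gamma(-m)$ when $m<0$, by the reflection formula.

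\begin{proof}[Proof of Lemma \ref{le:Y}]
For $|\varepsilon|<1$ we have $\Re q>0$. So the argument $\zeta$ of $\He_m$ in Definition \ref{def:Y} satisfies $\Re\zeta\ge-2|\theta|$. Let $0<\lambda<1$ and $i>c$. By \eqref{eq:inc},
\[
s^{-m-1}\le\lambda^{(m+1)/2}\,\Gamma(-m)^{1/2}\,e^{\lambda s^2/2}.
\]
Hence \eqref{eq:He} gives $\Lambda_i|\He_m(\zeta)|\le C_\lambda\lambda^{-i/2}$. With \eqref{eq:chi}, and polynomial growth for the finitely many $i\le c$, we obtain
\[
|\Y_{ir}|\le C_\lambda\,|\varepsilon|^{i+r}\lambda^{-i/2}e^{C\sqrt r}.
\]
The entries are holomorphic and $\lambda$ is arbitrary, so the first claim follows.

Put $p=i+r+1=n-m$ and $\beta=(1+\tau)\eta$. Let $\mathsf g$ be the centered Gaussian density with variance $\tau$. We will show that, for small $\tau>0$,
\begin{equation}\label{eq:alpha}
\alpha_{ir}=\frac{\tau^{-m/2}}{\Gamma(n+1)}\sum_\pm(\pm1)^p\int_0^\infty v^n\,\He_m\Big(\frac{qv\mp\beta}{\sqrt\tau}\Big)\,\mathsf g(v\mp q\eta)\,dv .
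\end{equation}
The substitution $v=\sqrt\tau\,t$ turns this into \eqref{eq:series}, because $(1+\tau)\eta^2+q^2\theta^2=(1+\tau)\theta^2$.

We have $|g_j|,|h_j|\le C(C|\varepsilon|)^j/\sqrt{j!}$. So for small $\varepsilon$, the series $\alpha_{ir}$ converges locally uniformly in $c$. Both sides of \eqref{eq:alpha} are thus holomorphic for $\Re c>0$, and we may assume that $0<c<1$. Then $m<0$, and
\begin{gather*}
m(m-1)\cdots(m-j+1)=(-1)^j\frac{\Gamma(j-m)}{\Gamma(-m)},\qquad
h_{p+j}=\frac1{(p+j)!}\int_\R t^{p+j}\,\mathsf g(t-q\eta)\,dt,\\
\int_0^{t/q}s^{j-m-1}(t-qs)^n\,ds=q^{m-j}\,t^{p+j}\,\frac{\Gamma(j-m)\Gamma(n+1)}{(p+j)!}\qquad(t>0).
\end{gather*}
Split the integral for $h_{p+j}$ according to the sign of $t$, and put $|t|=v+qs$. Summing over $j$, we get
\[
\alpha_{ir}=\frac1{\Gamma(-m)\Gamma(n+1)}\sum_\pm(\pm1)^p\int_0^\infty\!\!\int_0^\infty s^{-m-1}v^n\,g(\mp s)\,\mathsf g(v+qs\mp q\eta)\,ds\,dv .
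\]
The summation is justified by dominated convergence when $\tau<q$, since $\sum_j|g_j|s^j\le e^{\tau s^2/2+|\beta|s}$. Finally,
\[
g(\mp s)\,\mathsf g(v+qs\mp q\eta)=\mathsf g(v\mp q\eta)\exp\Big(-\frac{s^2}{2\tau}-\frac s\tau(qv\mp\beta)\Big).
\]
Integrating in $s$ by means of \eqref{eq:He} gives \eqref{eq:alpha}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:limit}]
Put $\zeta_r=q\sqrt n$ and $\omega_r=q\,e^{-(1+\tau)\theta^2}\tau^n\varpi_n$. Then
\[
\Y_{ir}=\Lambda_i\,\tau^{-m/2}\sqrt{\omega_r}\,B_{ir},\qquad\zeta_N\to2\sqrt2\sigma>2|\theta| .
\]
We have $\tau^n=(1-q^2)^{n/2}$ and $\varpi_n\sim(8\pi n)^{-1/2}$. It follows that $\omega_r\le Ce^{-\zeta_r^2/2}(\zeta_{r+1}-\zeta_r)$ for all $r\ge N$. Uniformly for bounded $\zeta_r$, we have moreover
\[
\omega_r=(1+o(1))\,\frac{e^{-2\theta^2-\zeta_r^2/2}}{\sqrt{2\pi}}\,(\zeta_{r+1}-\zeta_r).
\]

We first find the limits of the entries of $\Y\Y^{\mathsf T}$. By \eqref{eq:chi}, $q\chi_n-\zeta_r$ tends to zero in probability, with bounded exponential moments, uniformly in $r$. For fixed $i$ this gives $|B_{ir}|\le Ce^{C\zeta_r}$. It also gives, uniformly for bounded $\zeta_r$,
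\[
B_{ir}=\sum_\pm(\pm1)^{i+r+1}e^{\pm\theta\zeta_r}\,\He_m(\zeta_r\mp2\theta)+o(1).
\]
In $\sum_r\omega_rB_{ir}B_{i'r}$, the products of terms with opposite signs carry a factor $(-1)^r$. Their contribution vanishes in the limit, since the Riemann sums over even $r$ and over odd $r$ have the same limit. The other products give
\begin{equation}\label{eq:entries}
(\Y\Y^{\mathsf T})_{ii'}\longrightarrow\int_{\R\setminus[a,b]}\psi_i\psi_{i'}\,dx,\qquad
\psi_i=\frac{\Lambda_i\,E_i}{(2\pi)^{1/4}},\qquad
E_i(x)=\begin{cases}D_{c-1-i}(x),&x>b,\\(-1)^iD_{c-1-i}(-x),&x<a.\end{cases}
\end{equation}

We next bound the rows with large index. For $i>c$, \eqref{eq:He} gives
\[
|\Y_{ir}|\le2\sqrt{\omega_r}\int_0^\infty\frac{(\sqrt\tau s)^{-m-1}}{\Gamma(-m)^{1/2}}\,e^{-\frac{s^2}2+2|\theta|s}\;\E e^{(|\theta|-s)q\chi_n}\,ds .
\]
By \eqref{eq:chi}, the expectation is at most $C\exp((|\theta|-s)\zeta_r+q^2s^2/4)$. Note that $q^2/4\le(1-\tau)/2$. Minkowski's inequality and \eqref{eq:inc} therefore yield, for $I>c$,
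\[
\Big(\sum_{i\ge I}\Y_{ir}^2\Big)^{1/2}\le C\sqrt{\omega_r}\,e^{|\theta|\zeta_r}\int_0^\infty\mathsf P(I-c,s^2)^{1/2}\,e^{-(\zeta_N-2|\theta|)s}\,ds .
\]
The integral tends to zero as $I\to\infty$, uniformly in large $N$, and $\sum_r\omega_re^{2|\theta|\zeta_r}\le C$. So the Hilbert-Schmidt norm of the rows $i\ge I$ is uniformly small.

Let $\Y_\infty:L^2(\R\setminus[a,b])\to\ell^2$ be the operator with rows $\psi_i$. It is Hilbert-Schmidt by Fatou's lemma. By \eqref{eq:entries} and the bound just proved, $\Y\Y^{\mathsf T}\to\Y_\infty\Y_\infty^{\mathsf T}$ in trace norm. Hence
\[
\det(1-\Y\Y^{\mathsf T}J)\to\det(1-\Y_\infty^{\mathsf T}J\,\Y_\infty).
\]

It remains to check that the kernel $\sum_iJ_i\psi_i(x)\psi_i(x')$ equals $\mathcal K_c$. Extend the definition of $E_i$ to $i=-1$, so that $E_{-1}=A$ and $E_0=B$. On both half-lines, \eqref{eq:He} gives $xE_i=E_{i-1}+(c-1-i)E_{i+1}$. Consequently,
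\[
(x-x')\sum_{i<I}\frac{E_i(x)E_i(x')}{\Gamma(c-i)}=W_0-W_I,\qquad
W_i=\frac{E_{i-1}(x)E_i(x')-E_i(x)E_{i-1}(x')}{\Gamma(c-i)} .
\]
For integer $c$, we have $W_I=0$ when $I\ge c$. Otherwise
\[
|W_i|\le C\sqrt i\,\big(|\psi_{i-1}(x)\psi_i(x')|+|\psi_i(x)\psi_{i-1}(x')|\big).
\]
The expression in parentheses is summable in $i$ for almost every $(x,x')$. So $W_I\to0$ along a subsequence, and the kernel equals $W_0/(\sqrt{2\pi}(x-x'))=\mathcal K_c(x,x')$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} G. Akemann and G. Vernizzi, Characteristic polynomials of complex random matrix models, Nuclear Phys. B 660 (2003), 532--556.

\bibitem{Ber} N. Berestycki, An elementary approach to Gaussian multiplicative chaos, Electron. Commun. Probab. 22 (2017), no. 27.

\bibitem{BWW} N. Berestycki, C. Webb and M. D. Wong, Random Hermitian matrices and Gaussian multiplicative chaos, Probab. Theory Related Fields 172 (2018), 103--189.

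\bibitem{BO} A. Borodin and A. Okounkov, A Fredholm determinant formula for Toeplitz determinants, Integral Equations Operator Theory 37 (2000), 386--396.

\bibitem{BOl} A. Borodin and G. Olshanski, Meixner polynomials and random partitions, Mosc. Math. J. 6 (2006), 629--655.

\bibitem{BDHK} P. Bourgade, G. Dubach, L. Hartung and A. Keles, Fisher-Hartwig asymptotics for non-Hermitian random matrices, arXiv:2512.09123.

\bibitem{BF} S.-S. Byun and P. J. Forrester, Progress on the Study of the Ginibre Ensembles, Springer, 2025.

\bibitem{BYY} S.-S. Byun, M. Yang and E. Yoo, Free energy expansion of determinantal Coulomb gases in the quadratic fields with a point charge, arXiv:2605.29594.

\bibitem{Cha} C. Charlier, Asymptotics of Hankel determinants with a one-cut regular potential and Fisher-Hartwig singularities, Int. Math. Res. Not. 2019, 7515--7576.

\bibitem{CL} G. Cipolloni and B. Landon, Gaussian multiplicative chaos for i.i.d. matrices, arXiv:2605.29962.

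\bibitem{DS} A. Dea\~no and N. Simm, Characteristic polynomials of complex random matrices and Painlev\'e transcendents, Int. Math. Res. Not. 2022, 210--264.

\bibitem{FKS} Y. V. Fyodorov, B. A. Khoruzhenko and H.-J. Sommers, Almost Hermitian random matrices: crossover from Wigner-Dyson to Ginibre eigenvalue statistics, Phys. Rev. Lett. 79 (1997), 557--560.

\bibitem{Kan} E. Kanzieper, Exact replica treatment of non-Hermitean complex random matrices, arXiv:cond-mat/0312006.

\bibitem{Kra} I. V. Krasovsky, Correlations of the characteristic polynomials in the Gaussian unitary ensemble or a singular Hankel determinant, Duke Math. J. 139 (2007), 581--619.

\bibitem{KV} A. B. J. Kuijlaars and M. Vanlessen, Universality for eigenvalue correlations at the origin of the spectrum, Comm. Math. Phys. 243 (2003), 163--191.

\bibitem{Lub} D. S. Lubinsky, Universality limits for random matrices and de Branges spaces of entire functions, J. Funct. Anal. 256 (2009), 3688--3729.

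\bibitem{Nel} E. Nelson, The free Markoff field, J. Funct. Anal. 12 (1973), 211--227.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\bibitem{WW} C. Webb and M. D. Wong, On the moments of the characteristic polynomial of a Ginibre random matrix, Proc. Lond. Math. Soc. 118 (2019), 1017--1056.

\end{thebibliography}

\end{document}
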